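\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\me}{\mathfrak m}
\newcommand{\el}{\mathfrak l}
\newcommand{\te}{\mathfrak t}
\newcommand{\z}{\mathfrak z}
\newcommand{\co}{\mathcal O}
\newcommand{\bco}{\overline{\mathcal O}}
\newcommand{\BC}{\mathbb C}
\newcommand{\md}{/\!\!/}
\newcommand{\vp}{\varphi}
\newcommand{\lb}{\lambda}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cork}{\operatorname{cork}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\mo}{\operatorname{mod}}
\newcommand{\hot}{\operatorname{ht}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Projections of adjoint orbits, modality, and fixed points of tori}
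\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H\subset G$ be connected reductive complex groups and $\vp:\g\to\h$ the natural projection. For every adjoint orbit $\co\subset\g$, we compute the dimension of $\vp(\co)$, the closure of its image in $\h\md H$, and the corank of the $H$-action on $\co$. The answers are expressed through the intersections of $\bco$ with the Levi subalgebras $\g^Z$, where $Z$ runs over the subtori of $H$. The same method yields the modality of $H$ on any smooth affine variety or flag variety $N$. In particular, $H$ has finitely many orbits in $N$ if and only if $\dim N^Z\le\dim Z_H(Z)/Z$ for all subtori $Z$. This extends the Tits form criterion from quivers to all reductive groups. As applications, we classify the multiple flag varieties of finite type for $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$, and determine when a product of conjugacy classes in a semisimple group is dense.
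\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $H\subset G$ be connected reductive groups over $\BC$. Write $\g=\h\oplus\me$, where $\me=\h^\perp$, and let $\vp:\g\to\h$ be the projection. The restriction of $\vp$ to an adjoint orbit $\co$ is the moment map for the $H$-action on $\co$. Panyushev~\cite{P24} studied the extreme situation in which $H$ has a dense orbit in a nilpotent orbit $\co$. It leads to the shared orbits of Brylinski and Kostant~\cite{BK}, whose complete list is given in \cite{FJLS,P24}. The purpose of this article is to find the size of $\vp(\co)$ for {\bf all} pairs $(H,\co)$.

Two classical problems turn out to be of the same nature. The first is to decide whether $H$ has finitely many orbits in a given module or flag variety. The second is the Deligne--Simpson problem on sums of orbits and products of conjugacy classes. In each case, counting dimensions gives a necessary condition that is far from sufficient. For $GL_n$, the theory of quivers shows how to repair this: one also has to count dimensions for all smaller dimension vectors. We prove that this principle holds for arbitrary reductive groups. The role of smaller dimension vectors is played by the fixed point sets of tori.

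\subsection{}
Fix a maximal torus $T\subset H$. For a subtorus $Z\subset T$, possibly trivial, let $H_Z$ be its centraliser in $H$ and
\[
   r(Z)=\dim H_Z-\dim Z .
\]
Our first main result (Theorem~\ref{thm:main}) asserts that, for any adjoint orbit $\co$,
\begin{equation}\label{eq:A}
  \dim\vp(\co)=\min_{Z\subset T}\bigl\{r(Z)+\dim\co-\dim(\bco\cap\g^Z)\bigr\}.
\end{equation}
Any torus attaining the minimum determines the semisimple parts of generic elements of $\vp(\co)$. There are similar formulae for the corank of $\co$ and, if $\co$ is nilpotent, for $\dim(\bco\cap\me)\md H$ (Theorem~\ref{thm:red}). Only finitely many tori have to be examined. The set $\bco\cap\g^Z$ is a finite union of orbits in a Levi subalgebra, and it can be read off from the closure ordering of orbits. For instance, the four hardest exclusions in the classification of~\cite{P24} reduce to the inequality $2>1$ (Example~\ref{ex:four}).

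The second main result (Theorem~\ref{thm:mod}) concerns the {\it modality}, i.e., the maximal number of parameters in a family of orbits. If $N$ is a smooth affine $H$-variety or a flag variety of $G$, then
\begin{equation}\label{eq:B}
  \mo(H:N)=\max_{Z\subset T}\bigl\{\dim N^Z-r(Z)\bigr\}.
\end{equation}
For modules and flag varieties, the right-hand side is a count of weights and roots. Thus \eqref{eq:B} is a finite combinatorial criterion for the finiteness of the number of orbits. It applies to all representations, to all multiple flag varieties, and to the double flag varieties of symmetric pairs introduced in~\cite{NO}. For general smooth projective varieties, \eqref{eq:B} is false (Section~\ref{subs:counter}).

We give three applications.
\begin{itemize}
\item The multiple flag varieties of finite type are classified for $\mathsf E_6$, $\mathsf E_7$, and $\mathsf E_8$ (Theorem~\ref{thm:E}). Types $\mathsf A$ and $\mathsf C$ were treated in \cite{MWZ1,MWZ2}, types $\mathsf B$ and $\mathsf D$ in \cite{Ma}, and type $\mathsf F_4$ in \cite{BDEK}. As far as we know, type $\mathsf E$ has remained open.
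\item We compute the dimension of any sum of adjoint orbits and decide when a product of conjugacy classes is dense (Theorem~\ref{thm:DS}). This solves the Deligne--Simpson problem with one general class for all semisimple groups. For $SL_n$, that case is due to Simpson~\cite{Si}.
\item For a coisotropic action on a smooth affine variety, the zero fibre of the moment map of a Borel subgroup is Lagrangian (Corollary~\ref{cl:FGT}). This was conjectured for hyperspherical varieties by Finkelberg, Ginzburg, and Travkin~\cite{FGT}.
\end{itemize}

\subsection{}
For quivers, formulae of type \eqref{eq:B} come from the work of Kac~\cite{Kac} and Crawley-Boevey~\cite{CB1}. The resulting criterion for the flag varieties of $GL_n$ appears in~\cite{MWZ1}. Those proofs rely on the Krull--Schmidt theorem and reflection functors, which are not available in our setting. Passing to the fixed points of a torus is a familiar way of proving that there are {\sl infinitely} many orbits, see e.g.~\cite{GLMS}. The new point is that this test always succeeds.

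Our main tool is a bound for the rank of the symplectic form on the zero fibre of a moment map (Theorem~\ref{thm:rank}). The idea of controlling this form by degeneration to a Levi subgroup is borrowed from Ginzburg's proof that the global nilpotent cone is Lagrangian~\cite{Gi}. We also use Luna's finiteness theorem~\cite{Lu}. Two by-products of Section~\ref{sect:proj} are close to known results: regular invariants separate generic orbits, and the corank does not increase on passing to fixed points. For statements of this kind, see Losev~\cite{Lo} and Avdeev--Petukhov~\cite{AP}.

\section{Preliminaries}

The dimension of a reducible variety is the largest dimension of its components. In all maxima over subtori, those with empty fixed point set are ignored. We repeatedly use that an irreducible complex variety is not a countable union of non-dense constructible subsets.

\subsection{Admissible varieties}
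To treat orbit closures and cotangent bundles together, we call an $H$-variety {\it admissible} if it has the form $X=M\times\Xi$, where
\begin{itemize}
\item $M$ is a smooth variety with an invariant symplectic form and an equivariant moment map, and $M$ admits a proper $H$-morphism to an affine $H$-variety;
\item $\Xi$ is a closed union of finitely many coadjoint orbits of a connected reductive group $G$, on which $H$ acts via a homomorphism $H\to G$.
\end{itemize}
Either factor may be a point. Let $\mu:X\to\h^*$ be the sum of the two moment maps. A {\it leaf} of $X$ is the product of a connected component of $M$ and an orbit in $\Xi$. Each leaf $S$ carries a symplectic form $\omega=\omega_S$, and each irreducible component of $X$ is the closure of a leaf. Products of admissible varieties are admissible. So is the variety $X^-$ obtained by changing the signs of $\omega$ and $\mu$.

We identify adjoint and coadjoint orbits via an invariant form. Thus $X=\bco$ is admissible, with $\mu=\vp$ and $\mu^{-1}(0)=\bco\cap\me$.

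For a point $x$ of a leaf $S$, one has $\ker d(\mu|_S)_x=(\h x)^\perp$. Hence $d(\mu|_S)_x$ has rank $\dim\h x$. The restriction of $\omega$ to $\h x$ is the pull-back of the Kirillov form at $\mu(x)$; in particular, it vanishes if $\mu(x)=0$.

Let $X$ be irreducible and $x\in X$ generic. The {\it corank} $\cork X$ is the rank of $\omega$ on $(\h x)^\perp$, and the {\it defect} $\df X$ is $\dim(\h x\cap(\h x)^\perp)$. The action is {\it coisotropic} if $\cork X=0$. The fibres of $\h^*\to\h^*\md H$ consist of finitely many orbits. Therefore $\df X$ is the dimension of the image of $X$ in $\h^*\md H$, and
\begin{equation}\label{eq:cork}
  \cork X+\df X=\dim X-\dim H{\cdot}x=\dim X-\dim\mu(X).
\end{equation}

For an irreducible subvariety $\Sigma$ of a leaf $S$, let $\rk\Sigma$ denote the generic rank of $\omega|_\Sigma$. By linear algebra,
\begin{equation}\label{eq:lin}
  2\dim\Sigma\le\dim S+\rk\Sigma .
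\end{equation}
Finally, suppose that a group $Q$ acts on $S$ with moment map $\mu_Q$, and let $f$ and $g$ be holomorphic maps from a manifold to $S$ and $Q$, respectively. Differentiating the action gives the standard identity
\begin{equation}\label{eq:pull}
  (g{\cdot}f)^*\omega=f^*\omega\pm d\langle\mu_Q\circ f,\ g^{-1}dg\rangle ,
\end{equation}
where the sign depends only on conventions.

\subsection{Fixed points and stability}
Let $Z\subset T$ be a subtorus and $\z=\operatorname{Lie}Z$. The group $H_Z$ is connected and reductive. In any $H$-variety, the $Z$-fixed set of an orbit is smooth, with tangent space $(\h y)^Z=\h^Zy$ at $y$. Hence it is a finite union of $H_Z$-orbits.

Applying this to $G$, we see that $\Xi^Z$ is a finite union of coadjoint orbits of the centraliser of $Z$ in $G$. Also, $M^Z$ is smooth and symplectic. Thus $X^Z$ is an admissible $H_Z$-variety, with moment map $\mu|_{X^Z}$. On an irreducible component $Y$ of $X^Z$, the function $y\mapsto\mu(y)|_\z$ is constant. So $\mu(Y)$ lies in an affine subspace of $(\h^Z)^*$ of dimension $r(Z)$. Restriction of $Z$-invariant functions from $X$ to $X^Z$ preserves Poisson brackets. We put
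\[
  d_1(Z)=\dim X^Z-r(Z),\qquad d_2(Z)=\dim X^Z-2r(Z).
\]

We say that $x\in X^Z$ is {\it $Z$-stable} if $\lim_{t\to0}\lb(t)x$ does not exist for any one-parameter subgroup $\lb$ of $H_Z$ that is not contained in $Z$. For trivial $Z$, we simply say {\it stable}. Let $q$ be a proper $H$-morphism from $X$ to an affine variety. The limit exists for $x$ if and only if it exists for $q(x)$. By the Hilbert--Mumford criterion, $x$ is therefore $Z$-stable if and only if $q(x)$ has a closed orbit and a finite stabiliser under $H_Z/Z$. It follows that $Z$-stability is an open condition, and that a $Z$-stable point has a finite stabiliser in $H_Z/Z$.

Every one-parameter subgroup of $H_Z$ is conjugate to one in $T$. Hence the points that are not $Z$-stable form the countable union
\begin{equation}\label{eq:unst}
  \bigcup_{\lb}H_Z{\cdot}X^+_\lb,\qquad
  X^+_\lb=\{x\in X^Z\mid \lim_{t\to0}\lb(t)x\text{ exists}\},
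\end{equation}
where $\lb$ runs over the one-parameter subgroups of $T$ not contained in $Z$.

\subsection{Two known results}
We use the following facts.
\begin{itemize}
\item[{\sf(F1)}] If $X$ is an affine $H$-variety, then $X^Z\md H_Z\to X\md H$ is finite~\cite{Lu}.
\item[{\sf(F2)}] Let $\mathfrak b\subset\g$ be a Borel subalgebra with nilradical $\mathfrak n$, and let $y\in\mathfrak b$. For any adjoint orbit $\co$, every subvariety of $\co\cap(y+\mathfrak n)$ is isotropic in $\co$ \cite[Theorem~3.3.7 and Proposition~1.3.30]{CG}.
\end{itemize}

\section{The symplectic form on the zero fibre}

We first show that passing to a limit does not change the restriction of the symplectic form, even if the limit lies in a smaller leaf.

\begin{lm}\label{lm:limit}
Let $X$ be admissible and $\lb$ a one-parameter subgroup of $T$. Let $\Sigma$ be an irreducible subvariety of a leaf $S$ such that $p(x)=\lim_{t\to0}\lb(t)x$ exists for all $x\in\Sigma$. After replacing $\Sigma$ with a dense open subset, $p$ is a morphism to a leaf $S_0$ of $X^\lb$, and
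\[
   \omega_S|_\Sigma=p^*\omega_{S_0}.
\]
In particular, $2\dim\Sigma\le\dim S+\dim S_0$.
\end{lm}

\begin{proof}
We may assume that $\Sigma$ is smooth. Put $F(t,x)=\lb(t)x$. The map $q\circ F$ extends to $\BC\times\Sigma$. Since $q$ is proper, $F$ extends over the generic point of $\{0\}\times\Sigma$. Shrinking $\Sigma$, we may assume that $F$ is defined on $\BC\times\Sigma$ and that $p(\Sigma)$ lies in one leaf. The equality of forms can be checked separately for the two factors of $X$.

For the factor $M$, the pull-back of $\omega$ under $F(t,\cdot)$ is independent of $t\ne0$. By continuity, it is the same for $t=0$.

For the factor $\Xi$, we have a map $f$ from $\Sigma$ to an adjoint orbit $\co$. Its values lie in the parabolic subalgebra $\el\oplus\mathfrak u$ defined by $\lb$, where $\el=\g^\lb$. The limit $f_0$ is the $\el$-component of $f$, and it takes values in one orbit $\co_0=L{\cdot}y$ of the Levi subgroup $L$. Locally in the analytic topology, write $f_0=g{\cdot}y$ with a holomorphic map $g$ to $L$. Then $f_1=g^{-1}{\cdot}f$ takes values in $\co\cap(y+\mathfrak u)$.

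The moment map for $L$ on $\co$ is the projection to $\el$, so its composition with $f_1$ is the constant $y$. Apply \eqref{eq:pull} to $g{\cdot}f_1$ in $\co$ and to $g{\cdot}y$ in $\co_0$. The correction terms coincide, whence
\[
   f^*\omega_\co-f_0^*\omega_{\co_0}=f_1^*\omega_\co .
\]
Choose a Borel subalgebra of $\el$ containing $y$. Its sum with $\mathfrak u$ is a Borel subalgebra of $\g$ whose nilradical contains $\mathfrak u$. So $f_1^*\omega_\co=0$ by {\sf(F2)}.

The last assertion follows from \eqref{eq:lin}.
\end{proof}

\begin{thm}\label{thm:rank}
Let $X$ be admissible and $Z\subset T$ a subtorus. Let $\Sigma$ be an irreducible subvariety of a leaf $S$ of $X^Z$ such that $\mu(\Sigma)=0$.
\begin{itemize}
\item[\sf(i)] If $\Sigma$ contains a $Z$-stable point, then $\rk\Sigma\le\dim S-2r(Z)$.
\item[\sf(ii)] Otherwise, $\rk\Sigma\le\max\{d_2(Z')\mid Z\subsetneq Z'\subset T\}$.
\end{itemize}
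In particular, if $\Sigma$ is an irreducible subvariety of a leaf of $X$ and $\mu(\Sigma)=0$, then $\rk\Sigma\le\max_Z d_2(Z)$.
\end{thm}

\begin{proof}
{\sf(i)} A generic $x\in\Sigma$ is $Z$-stable. Hence $\h^Zx$ is an isotropic subspace of $T_xS$ of dimension $r(Z)$. The space $T_x\Sigma$ lies in its orthogonal complement, on which $\omega$ has rank $\dim S-2r(Z)$.

{\sf(ii)} We argue by descending induction on $\dim Z$. For $Z=T$ there is nothing to prove, since all points of $X^T$ are $T$-stable.

By \eqref{eq:unst}, there is a one-parameter subgroup $\lb$ of $T$, not contained in $Z$, such that $\Sigma\cap H_Z{\cdot}X_\lb^+$ is dense in $\Sigma$. Choose an irreducible variety
\[
   \Sigma'\subset\{(h,x)\in H_Z\times X^+_\lb\mid h{\cdot}x\in\Sigma\}
\]
that dominates $\Sigma$. Its second projection lies in $S\cap\mu^{-1}(0)$ and is dense in an irreducible subvariety $\Sigma_1\subset S\cap X^+_\lb\cap\mu^{-1}(0)$. By \eqref{eq:pull}, the maps $(h,x)\mapsto h{\cdot}x$ and $(h,x)\mapsto x$ pull $\omega$ back to the same form on $\Sigma'$. Therefore $\rk\Sigma=\rk\Sigma_1$.

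Let $Z'$ be the torus generated by $Z$ and $\lb$. Apply Lemma~\ref{lm:limit} to the $H_Z$-variety $X^Z$. It shows that $\rk\Sigma_1=\rk\Sigma_2$, where $\Sigma_2$ is an irreducible subvariety of a leaf of $X^{Z'}$ dominated by $\Sigma_1$ via the limit map. We have $\mu(\Sigma_2)=0$. By {\sf(i)} and the induction hypothesis, $\rk\Sigma_2\le d_2(Z'')$ for some $Z''\supset Z'$.
\end{proof}

\section{Projections of orbits}\label{sect:proj}

\subsection{The image of the moment map}
In this section, $X$ is an {\bf affine} admissible variety.

\begin{lm}\label{lm:stable}
Suppose that $Z$ maximises $d_1$, and let $Y$ be a component of $X^Z$ of maximal dimension. Then generic points of $Y$ are $Z$-stable, and the image of $Y$ in $X\md H$ has dimension $d_1(Z)$.
\end{lm}

\begin{proof}
Assume that $Y$ has no $Z$-stable points. By \eqref{eq:unst}, $H_Z{\cdot}Y^+$ is dense in $Y$ for some $\lb$ not contained in $Z$, where $Y^+=Y\cap X_\lb^+$. Let $Z'$ be generated by $Z$ and $\lb$. The set $Y^+$ is preserved by the parabolic subgroup $P\subset H_Z$ defined by $\lb$, and
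\[
  2\dim H_Z/P=\dim H_Z-\dim H_{Z'}=r(Z)-r(Z')-1 .
\]
By Lemma~\ref{lm:limit}, $2\dim Y^+\le\dim Y+\dim X^{Z'}$. Since $\dim Y\le\dim H_Z/P+\dim Y^+$, we obtain $d_1(Z)\le d_1(Z')-1$. This is a contradiction.

Thus generic fibres of $Y\to Y\md H_Z$ are orbits of dimension $r(Z)$. It remains to apply {\sf(F1)}.
\end{proof}

Put $c(Z)=d_1(Z)-(\dim T-\dim Z)$. We identify $\h^*\md H$ with $\te^*/W_H$, where $W_H$ is the Weyl group.

\begin{thm}\label{thm:main}
Let $X$ be an irreducible affine admissible variety. Let $Z_0$ be any torus maximising $d_1$, and $Y$ a component of $X^{Z_0}$ of maximal dimension. Then
\begin{itemize}
\item[\sf(i)] $\dim X-\dim\mu(X)=\dim X\md H=d_1(Z_0)$;
\item[\sf(ii)] the closure of the image of $X$ in $\h^*\md H$ is the image of the affine subspace $\{\eta\in\te^*\mid\eta|_{\z_0}=\xi\}$, where $\xi$ is the constant value of $\mu(y)|_{\z_0}$ on $Y$;
\item[\sf(iii)] $\cork X=c(Z_0)=\max_Z c(Z)$.
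\end{itemize}
\end{thm}

\begin{proof}
{\sf(i)} Let $x$ be a generic point of the open leaf $S$, and put $e=\dim H{\cdot}x=\dim\mu(X)$. By Lemma~\ref{lm:stable},
\[
   d_1(Z_0)\le\dim X\md H\le\dim X-e .
\]
For the reverse inequality, consider $X\times X^-$. Its moment map vanishes on $S\times_{\h^*}S$. Since $\mu$ has constant rank near $x$, this set is smooth near $(x,x)$. Its tangent space at $(x,x)$ is the orthogonal complement of the $e$-dimensional isotropic subspace $\h(x,x)$. So the component $\Sigma$ through $(x,x)$ has $\rk\Sigma\ge2\dim X-2e$. The function $d_2$ for $X\times X^-$ is twice the function $d_1$ for $X$. Hence Theorem~\ref{thm:rank} gives $\dim X-e\le d_1(Z_0)$.

{\sf(ii)} By {\sf(i)} and Lemma~\ref{lm:stable}, $Y$ dominates $X\md H$. Therefore the images of $X$ and $Y$ in $\h^*\md H$ have the same closure. Generic $H_{Z_0}$-orbits in $Y$ have dimension $r(Z_0)$. So $\mu(Y)$ is dense in the affine space $\{\eta\in(\h^{Z_0})^*\mid\eta|_{\z_0}=\xi\}$. The image of this space in $\te^*/W_H$ is the one stated.

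{\sf(iii)} By {\sf(ii)}, $\df X=\dim T-\dim Z_0$. Then $\cork X=c(Z_0)$ by \eqref{eq:cork} and {\sf(i)}.

Now let $Z$ be arbitrary, and let $Y'$ be a component of $X^Z$ of maximal dimension, regarded as an admissible $H_Z$-variety. Its orbits have dimension at most $r(Z)$, and its defect is at most $\dim T-\dim Z$. Hence $\cork Y'\ge c(Z)$ by \eqref{eq:cork}.

It remains to prove that $\cork Y'\le\cork X$. Let $f_1,\dots,f_n$ generate $\BC[X]^H$. By {\sf(i)}, their Hamiltonian vector fields span $(\h x)^\perp$ for generic $x\in X$. So $\cork X$ is the generic rank of the matrix $(\{f_i,f_j\})$ on $X$. By {\sf(F1)}, $\BC[Y']^{H_Z}$ is finite over the algebra generated by the $f_i|_{Y'}$. Applying {\sf(i)} to $Y'$, we see in the same way that $\cork Y'$ is the generic rank of $(\{f_i|_{Y'},f_j|_{Y'}\})$. This matrix is the restriction of the previous one, and the rank cannot increase under restriction.
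\end{proof}

For $X=\bco$, part {\sf(i)} is formula \eqref{eq:A}. If $\co$ is nilpotent, then $\xi=0$ in part {\sf(ii)}. One may always replace $Z$ with the identity component of the common kernel of those $T$-weights of $\g$ that are trivial on $Z$. This does not change $\g^Z$ or $H_Z$, so only finitely many tori matter.

\begin{cl}\label{cl:crit}
Let $\co\subset\g$ be any adjoint orbit.
\begin{itemize}
\item[\sf(i)] $H$ has a dense orbit in $\co$ if and only if $\dim(\bco\cap\g^Z)\le\dim H_Z/Z$ for all $Z$.
\item[\sf(ii)] $H$ acts coisotropically on $\co$ if and only if $\dim(\bco\cap\g^Z)\le\dim H_Z/Z+\operatorname{rank}H_Z/Z$ for all $Z$.
\item[\sf(iii)] $\vp(\co)$ is dense in $\h$ if and only if $\dim\co-\dim(\bco\cap\g^Z)\ge\dim H-r(Z)$ for all $Z$.
\end{itemize}
\end{cl}

\begin{ex}\label{ex:four}
Let $G$ be simple and simply laced, and let $\co\ne\{0\}$ be nilpotent. Suppose that $\me$ has a nonzero $T$-weight $\nu$ that is not proportional to a root of $H$. For $Z=(\ker\nu)^\circ$, we have $H_Z=T$ and $r(Z)=1$. The Levi subalgebra $\g^Z$ is not abelian, so it contains a root vector. This vector lies in the minimal nilpotent orbit, whence $\dim(\bco\cap\g^Z)\ge2$. Thus $H$ has no dense orbit in $\co$.

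This covers the four cases that require special arguments in \cite[Section~5]{P24}. For $Spin_9\subset SO_{16}$, one has $\me=\wedge^3\BC^9$, and we take $\nu=\varepsilon_1+\varepsilon_2+\varepsilon_3$. For $Sp_{2s}\times SL_2\subset SO_{4s}$ ($s\ge2$), $\mathsf A_1\times\mathsf F_4\subset\mathsf E_7$, and $\mathsf G_2\times\mathsf F_4\subset\mathsf E_8$, the module $\me$ is a tensor product of nontrivial modules over the two factors. Here we take for $\nu$ its highest weight.
\end{ex}

\subsection{The intersection with $\me$}

\begin{thm}\label{thm:red}
Let $\co$ be nilpotent and $X=\bco$. Then
\[
   \dim(\bco\cap\me)\md H=\max_Z d_2(Z).
\]
If the maximum is attained only for the trivial torus, then every irreducible component of $\bco\cap\me$ has dimension $\dim\co-\dim H$ and contains stable points lying in $\co$.
\end{thm}

\begin{proof}
Each closed orbit in $\mu^{-1}(0)$ contains a point $y$ such that a subtorus $Z\subset T$ is a maximal torus of the stabiliser $H^y$. Since $H^y$ is reductive, the stabiliser of $y$ in $H_Z/Z$ is finite. Consider the points of $\mu^{-1}(0)$ that lie in a given leaf $S$ of $X^Z$ and have a finite stabiliser in $H_Z/Z$. If there are any, they form a variety of dimension $\dim S-r(Z)$, in which all $H_Z$-orbits have dimension $r(Z)$. Its image in $X\md H$ has dimension at most $d_2(Z)$. There are countably many pairs $(Z,S)$, so the left-hand side is at most the right-hand side.

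Conversely, take $Z$ of the largest dimension among the tori maximising $d_2$. Let $Y$ be a component of $X^Z$ of maximal dimension. Then $0\in Y$, and every component $\Sigma$ of $Y\cap\mu^{-1}(0)$ has dimension at least $\dim Y-r(Z)$. Let $S\subset Y$ be the leaf that meets $\Sigma$ in a dense set. By \eqref{eq:lin},
\[
   \rk(\Sigma\cap S)\ge2\dim\Sigma-\dim S\ge d_2(Z)+\dim Y-\dim S .
\]
The choice of $Z$ excludes case {\sf(ii)} of Theorem~\ref{thm:rank}. Hence $\Sigma\cap S$ contains $Z$-stable points, and $\rk(\Sigma\cap S)\le\dim S-2r(Z)$. Comparing the two inequalities, we see that $S$ is dense in $Y$ and $\dim\Sigma=\dim Y-r(Z)$. By {\sf(F1)}, the image of $\Sigma$ in $X\md H$ has dimension $d_2(Z)$. This proves both assertions.
\end{proof}

\subsection{Sums of orbits and products of conjugacy classes}
For a Levi subgroup $L\subset G$, let $L'$ denote its derived group. The case $L=G$ is allowed.

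\begin{thm}\label{thm:DS}
Let $G$ be connected and semisimple.
\begin{itemize}
\item[\sf(i)] For any adjoint orbits $\co_1,\dots,\co_k$,
\[
 \dim(\co_1+\dots+\co_k)=\min_L\Bigl\{\dim L'+\sum_i\bigl(\dim\co_i-\dim(\bco_i\cap\el)\bigr)\Bigr\}.
\]
\item[\sf(ii)] A product $C_1\cdots C_k$ of conjugacy classes is dense in $G$ if and only if
\[
  \sum_i\bigl(\dim C_i-\dim(\overline{C_i}\cap L)\bigr)\ge\dim G-\dim L'\quad\text{for all }L .
\]
In that case, a generic tuple in $\prod C_i$ lies in no proper parabolic subgroup.
\item[\sf(iii)] Suppose that the $\co_i$ are nilpotent and
\[
  \sum_i\bigl(\dim\co_i-\dim(\bco_i\cap\el)\bigr)>2(\dim G-\dim L')\quad\text{for all }L\ne G .
\]
Then there are $x_i\in\co_i$ with $\sum x_i=0$ that lie in no common proper parabolic subalgebra.
\end{itemize}
\end{thm}

\begin{proof}
Take for $H$ the diagonal of $G^k$. Replacing $Z$ with the connected centre of $L=H_Z$ does not change the fixed point sets, and for that torus $r(Z)=\dim L'$. A tuple is stable if and only if it lies in no proper parabolic subalgebra or subgroup. Thus {\sf(i)} and {\sf(iii)} are special cases of Theorems~\ref{thm:main} and \ref{thm:red}.

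For {\sf(ii)}, put $X=\prod\overline{C_i}$ and define $d_1$ as before. The stated inequalities mean that the trivial torus maximises $d_1$.

The proof of Lemma~\ref{lm:stable} used admissibility only through the bound $2\dim Y^+\le\dim Y+\dim X^{Z'}$. This bound holds in the present case too. Indeed, $X^Z$ and $X^{Z'}$ are finite unions of products of conjugacy classes in Levi subgroups. For a parabolic subgroup $LU$ of a connected reductive group, a class $C$ of that group, and a class $C_0\subset L$, one has
\[
   2\dim(C\cap C_0U)\le\dim C+\dim C_0
\]
by \cite[Proposition~1.2]{Lus}. So Lemma~\ref{lm:stable} is valid for $X$.

If the trivial torus maximises $d_1$, then generic tuples are stable and have finite stabilisers. Conversely, if generic stabilisers are finite, then $\max d_1\le\dim X\md G\le\dim X-\dim G$, so the trivial torus maximises $d_1$.

Finally, the image of the differential of the product map at $(x_1,\dots,x_k)$ is a translate of $\sum_i\operatorname{Ad}(x_1\cdots x_{i-1})(1-\operatorname{Ad}x_i)\g$. The orthogonal complement of this subspace is the Lie algebra of the common centraliser of the $x_i$. Hence the product map is dominant if and only if generic stabilisers are finite.
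\end{proof}

Part {\sf(ii)} says when the equation $x_1\cdots x_k=x$, $x_i\in C_i$, is solvable for general $x\in G$. For $G=SL_n$ and $L\simeq GL_{n-1}$, the inequality is the rank condition of Simpson~\cite{Si}.

\section{Modality and classification}

\subsection{The modality formula}
For an $H$-variety $N$, let $N_j$ be the union of the orbits of dimension $j$. The {\it modality} is $\mo(H:N)=\max_j(\dim N_j-j)$, see~\cite{Vi}. It is zero if and only if there are finitely many orbits.

\begin{thm}\label{thm:mod}
Let $N$ be a smooth irreducible $H$-variety such that $T^*N$ admits a proper $H$-morphism to an affine variety. For instance, $N$ may be affine, or a flag variety of a reductive group $G\supset H$. Then
\[
   \mo(H:N)=\max_{Z\subset T}\{\dim N^Z-r(Z)\}.
\]
\end{thm}

\begin{proof}
If $N$ is affine, then so is $T^*N$. If $N=G/P$, then the moment map $T^*N\to\g^*$ is proper. This justifies the two examples.

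The variety $X=T^*N$ is admissible, and $X^Z=T^*(N^Z)$. The fibre $\mu^{-1}(0)$ is the union of the conormal spaces to the orbits. So it has a component $\Sigma$ of dimension $\dim N+\mo(H:N)$. By \eqref{eq:lin} and Theorem~\ref{thm:rank},
\[
   2\mo(H:N)\le\rk\Sigma\le\max_Z\{2\dim N^Z-2r(Z)\}.
\]

Conversely, let $F$ be a component of $N^Z$. Choose $j$ such that $F'=F\cap N_j$ is dense in $F$. Each $H$-orbit meets $F$ in dimension at most $r(Z)$. Hence the fibres of the action map $H\times F'\to N_j$ have dimension at most $(\dim H-j)+r(Z)$. Therefore $\dim N_j-j\ge\dim F-r(Z)$.
\end{proof}

For an $H$-module $V$, the moment map $V\oplus V^*\to\h^*$ is flat if and only if $\mo(H:V)=\dim V-\dim H$. By the theorem, this is equivalent to
\[
  \dim V-\dim V^Z\ge\dim H-r(Z)\quad\text{for all }Z\subset T .
\]
This is the analogue, for arbitrary representations, of the flatness criterion of~\cite{CB1}.

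\subsection{Multiple flag varieties}
Let $G$ be semisimple, with Weyl group $W$. For a parabolic subgroup $P$, let $\Phi_P$ be the root system of its Levi factor. Let $L$ be a Levi subgroup with root system $\Phi_L$. The fixed point set in $G/P$ of the connected centre of $L$ is a disjoint union of flag varieties of $L$. Their largest dimension is
\[
   f_P(L)=\tfrac12\max_{w\in W}\#(\Phi_L\setminus w\Phi_P).
\]
The variety $\prod G/P_i$ is said to be of {\it finite type} if it has finitely many $G$-orbits.

\begin{cl}\label{cl:flags}
The variety $G/P_1\times\dots\times G/P_k$ is of finite type if and only if $\sum_if_{P_i}(L)\le\dim L'$ for every Levi subgroup $L$ such that $L'$ is simple.
\end{cl}

\begin{proof}
Apply Theorem~\ref{thm:mod} to the diagonal of $G^k$. As before, it suffices to consider the connected centres of Levi subgroups. The function $f_P$ is subadditive over the simple factors of $L'$, and $\dim L'$ is additive. So only simple $L'$ have to be checked.
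\end{proof}

\subsection{The groups of type $\mathsf E$}
We number the simple roots as in Bourbaki, and $P(i)$ denotes the maximal parabolic subgroup attached to $\alpha_i$. A parabolic subgroup $P$ defines a $\mathbb Z$-grading of the roots, in which the simple roots outside $\Phi_P$ have degree $1$ and the others have degree $0$. Let $\hot P$ be the degree of the highest root.

In $\mathsf E_7$, there are two classes of Levi subsystems of type $\mathsf A_5$. The first, $\mathsf A_5'$, lies in $\mathsf E_6$. The second, $\mathsf A_5''$, is spanned by $\alpha_2,\alpha_4,\alpha_5,\alpha_6,\alpha_7$.

\begin{thm}\label{thm:E}
Let $G$ be of type $\mathsf E_6$, $\mathsf E_7$, or $\mathsf E_8$, and let $P_1,\dots,P_k$ be proper parabolic subgroups, where $k\ge3$. Then $\prod G/P_i$ is of finite type if and only if $k=3$ and, up to permutation and conjugation, $(P_1,P_2,P_3)$ occurs in Table~\ref{tab:E}.
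\end{thm}

\begin{table}[ht]
\caption{Triple flag varieties of finite type}\label{tab:E}
\begin{tabular}{c|c|c|c}
$G$ & $P_1$ & $P_2$ & $P_3$\\ \hline
$\mathsf E_6$ & $P(1)$, $P(6)$ & $P(i)$ with $i\ne4$, \ $P(1)\cap P(6)$ & any\\
$\mathsf E_7$ & $P(7)$ & $P(1)$, $P(2)$, $P(7)$ & any\\
$\mathsf E_7$ & $P(7)$ & $P(6)$ & $\Phi_{P_3}$ meets every conjugate of $\mathsf A_5''$
\end{tabular}
\end{table}

The condition in the last row holds whenever $\hot P_3\le4$, in particular for all maximal $P_3$. It fails for a Borel subgroup.

\begin{proof}
We apply Corollary~\ref{cl:flags}, denoting Levi subgroups by their types. In type $\mathsf E$, the Levi subsystems of each of the types $\mathsf A_1$, $\mathsf A_2$, $\mathsf A_3$ form one conjugacy class.

{\it Step 1: necessary conditions.} Since $f_{P_i}(\mathsf A_1)=1$, finite type requires $k\le3$.

If $\hot P\ge2$, then there are roots $\alpha,\beta$ of degree $1$ whose sum is a root. They span a Levi subsystem $\mathsf A_2$ disjoint from $\Phi_P$, so $f_P(\mathsf A_2)=3$. If $\hot P\ge3$, then we can choose $\alpha,\beta,\gamma$ of degree $1$ such that $\alpha+\beta$ and $\alpha+\beta+\gamma$ are roots. The products of $\gamma$ with $\alpha^\vee$ and $\beta^\vee$ are then $0$ and $-1$ in some order. So these roots form a basis of a Levi subsystem $\mathsf A_3$ disjoint from $\Phi_P$, and $f_P(\mathsf A_3)=6$.

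Since $3+3+3>8$, one of the subgroups, say $P_1$, has height $1$. This excludes $\mathsf E_8$. The node defining $P_1$ is the first node of a subdiagram $\mathsf D_n$ with $n\ge5$. The subsystem $\mathsf D_3\subset\mathsf D_n$ gives a fixed $4$-dimensional quadric, so $f_{P_1}(\mathsf A_3)\ge4$. Since $4+6+6>15$, we may assume that $\hot P_2\le2$. The pairs with $\hot P_1=1$ and $\hot P_2\le2$ are exactly those in the table.

{\it Step 2: the remaining inequalities.} Let $(P_1,P_2)$ be such a pair. A fixed component in $G/P$ has the form $L'/Q$ with $\hot Q\le\hot P$, as one sees by restricting the grading to $\Phi_L$. Hence $f_{P_1}(L)\le a$ and $f_{P_2}(L)\le b$, where $a$ and $b$ are the largest dimensions of flag varieties of $L'$ of height $1$ and of height at most $2$. Also, $f_{P_3}(L)\le n$, where $n$ is the number of positive roots of $L$. The values are as follows.
\[
\begin{array}{c|ccccccccccc}
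L'&\mathsf A_1&\mathsf A_2&\mathsf A_3&\mathsf A_4&\mathsf A_5&\mathsf A_6&\mathsf D_4&\mathsf D_5&\mathsf D_6&\mathsf E_6&\mathsf E_7\\ \hline
a&1&2&4&6&9&12&6&10&15&16&27\\
b&1&3&5&8&12&16&9&15&22&25&42\\
\dim L'-n&2&5&9&14&20&27&16&25&36&42&70
\end{array}
\]
Thus the inequality of Corollary~\ref{cl:flags} can fail only for $\mathsf A_5$, $\mathsf A_6$, or $\mathsf D_6$, and only if all three bounds are attained.

The variety $G/P_1$ is the closed orbit in the projectivisation of a minuscule module of dimension $27$ or $56$. Its fixed components are the closed orbits in the projectivisations of the irreducible $L$-summands. For $\mathsf A_5$ and $\mathsf A_6$, the bound $a$ is therefore attained only if $\wedge^3$ of the standard module, or its dual, is a summand. Up to duals of the summands, the restrictions are
\begin{gather*}
 27|_{\mathsf A_5}=2{\cdot}6+15,\qquad 56|_{\mathsf A_5'}=2{\cdot}1+4{\cdot}6+2{\cdot}15,\\
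 56|_{\mathsf A_6}=2{\cdot}7+2{\cdot}21,\qquad 56|_{\mathsf A_5''}=6{\cdot}6+20 .
\end{gather*}
This settles $\mathsf E_6$. In $\mathsf E_7$, only $\mathsf A_5''$ and $\mathsf D_6$ remain, and $f_{P(7)}(\mathsf A_5'')=9$.

{\it Step 3: the group $\mathsf E_7$.} For $i=1,2,7$, the variety $G/P(7)\times G/P(i)$ is spherical~\cite{Li}. Hence it has finitely many orbits of a Borel subgroup~\cite{Vi}, and any $P_3$ is allowed.

Let $P_2=P(6)$. The vectors of square length $4$ in the root lattice of $\mathsf E_7$ form one $W$-orbit, that of the sixth fundamental weight. In particular, this orbit contains the vector $(1,1,0,0,-1,-1)$ in the span of $\mathsf A_5''$. The corresponding fixed component is the variety of flags $\BC^2\subset\BC^4\subset\BC^6$, so $f_{P(6)}(\mathsf A_5'')=12$. Thus the inequality for $\mathsf A_5''$ fails if and only if $f_{P_3}(\mathsf A_5'')=15$, i.e., if and only if $\Phi_{P_3}$ is disjoint from a conjugate of $\mathsf A_5''$. A failure for $\mathsf D_6$ requires $\Phi_{P_3}$ to be disjoint from a conjugate of $\mathsf D_6$. Since $\mathsf A_5''\subset\mathsf D_6$, this gives nothing new.
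\end{proof}

\section{Some complements and open problems}

\subsection{}
Let $B\subset H$ be a Borel subgroup with Lie algebra $\mathfrak b$. Then $\Lambda=\mu^{-1}(\mathfrak b^\perp)$ is the zero fibre of the moment map for $B$.

\begin{cl}\label{cl:FGT}
For an irreducible affine admissible variety $X$, one has $2\dim\Lambda\le\dim X+\cork X$. If $X$ is smooth symplectic and the action is coisotropic, then every component of $\Lambda$ is Lagrangian.
\end{cl}

\begin{proof}
The components of the $Z$-fixed set in $T^*(H/B)$ have dimension $\dim H_Z-\dim T$. So the function $d_2$ for $X\times T^*(H/B)$ equals the function $c$ for $X$. By Theorem~\ref{thm:main}, its maximum is $\cork X$.

Embed $\Lambda$ in the zero fibre of $X\times T^*(H/B)$ by $x\mapsto(x,-\mu(x))$, where $-\mu(x)\in\mathfrak b^\perp=T^*_{eB}(H/B)$. The cotangent fibre is isotropic. Hence Theorem~\ref{thm:rank} shows that $\rk\Sigma\le\cork X$ for every irreducible $\Sigma\subset\Lambda$ lying in a leaf. Now \eqref{eq:lin} gives the first assertion. If $\cork X=0$, then $\Lambda$ is isotropic. On a smooth symplectic variety, the zero fibre of the moment map of a solvable group is coisotropic \cite[Theorem~1.5.7]{CG}. This gives the second assertion.
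\end{proof}

\subsection{}\label{subs:counter}
The hypothesis on $T^*N$ in Theorem~\ref{thm:mod} cannot be dropped. Let $H=SL_2$ and $N=H\times_B\mathbb P^2$, where $B$ acts on $\mathbb P^2$ through $T$ with weights $0,1,2$. Then $\dim N=3$ and $N^T$ is finite, so the right-hand side of \eqref{eq:B} is $0$. But $T$ has infinitely many orbits in $\mathbb P^2$, and hence $H$ has infinitely many orbits in $N$.

\subsection{}
Theorem~\ref{thm:main} determines the semisimple part of a generic element of $\vp(\co)$ and the dimension of its $H$-orbit. It does not identify the conjugacy class of the nilpotent part. It would be interesting to recover this class from the fixed point sets as well.

\subsection{}
The condition in Theorem~\ref{thm:DS}{\sf(iii)} is only proved to be sufficient. For $SL_n$, the additive Deligne--Simpson problem is completely solved in~\cite{CB2}, in terms of inequalities of the same shape. We do not know whether our condition is necessary for every $G$. If it is, then it solves the problem for nilpotent orbits in all types.

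\end{document}
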